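\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\h}[1]{\mathbf{h}_{#1}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bG}{\mathbf{G}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{User Scaling in Interfering Broadcast Channels: A Short Proof of
the Optimal Degrees of Freedom Strategy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the theorem of Lee,
Choi, and Rao on user selection in interfering broadcast channels (IBC).
Consider $K$ single-antenna transmitters of power $P$ whose users have
$N_r<K$ antennas. The theorem says that $d\le1$ degrees of freedom (DoF)
are best obtained by reducing interference alone, for which
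$P^{d(K-N_r)}$ users suffice. For $d>1$, it is best to remove the whole
DoF loss and strengthen the desired signal, for which
$e^{P^{d-1}}P^{K-N_r}$ users suffice. We treat both ranges with one
selection rule and one threshold estimate. Two union bounds then
determine how the DoF splits into gain and loss, and show that any other
split needs more users. The only distributional fact required is that
the squared norm of a projected Gaussian vector is a sum of exponential
variables. The proof also covers the multiple-input multiple-output
(MIMO) IBC with unequal numbers of antennas.
\end{abstract}

\begin{IEEEkeywords}
Multiuser diversity, degrees of freedom, user scaling law, interfering
broadcast channel
\end{IEEEkeywords}

\section{Introduction}

A linear receiver with no more antennas than interferers cannot null
them all, and its rate saturates as the transmit power grows.
Interference alignment \cite{CJ} avoids this through precoding, at the
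price of global channel knowledge. Multiuser diversity \cite{VTL,SH}
offers another way: a transmitter with many users can serve one whose
interference happens to be nearly aligned already. The number of users
needed for given degrees of freedom (DoF) was studied for three
transmitters in \cite{LC}, and for $K$ transmitters and $K-1$ receive
antennas in \cite{KLC}.

Lee, Choi, and Rao \cite{LCR} treated the interfering broadcast channel
(IBC) with any number $N_r<K$ of receive antennas. They wrote the target
DoF as $d=d_1-d_2$, a gain minus a loss, and found the pair $(d_1,d_2)$
that needs the fewest users. Their proof constructs the two terms
separately. The loss is bounded through a minimax alignment measure,
areas of spherical caps, a beta integral, and Gautschi's inequality. The
gain comes from the asymptotics of chi-square maxima. A two-stage
selection then combines the two.

Later analyses of this model use exact random matrix distributions.
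Nguyen, Zhang, and Hui \cite{NZH} found the DoF of the optimal linear
receiver when the number of users is polynomial in the power. They work
from the distribution of its signal-to-interference-plus-noise ratio
(SINR); see also \cite{GSC}. Kuchi \cite{Kuchi} bounded the outage
probability by integrating against the density of the smallest Wishart
eigenvalue, whose distribution is also used for the uplink in
\cite{YSJP}. To our knowledge, these works do not address the optimal
pair $(d_1,d_2)$.

In this paper, we reprove the main result of \cite{LCR} (Theorems 3--6
there) without any of these tools. For $N_t$ antennas per transmitter
and $N$ users per group, the result is the following.
\begin{itemize}
\item If $0\le d\le N_t$, the optimal pair is $(N_t,N_t-d)$, and
$N\propto P^{(d/N_t)(KN_t-N_r)}$ users suffice.
\item If $d>N_t$, the optimal pair is $(d,0)$, and
$N\propto e^{P^{d/N_t-1}}P^{KN_t-N_r}$ users suffice.
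\end{itemize}
The saving comes from never constructing the gain and the loss
separately. Optimality calls for an upper bound on the gain and a lower
bound on the loss in any case. Once the total rate of a scheme reaches
the difference of these bounds, both must be tight. A single threshold
estimate on the total rate therefore settles both ranges of $d$.

The individual steps have known sources. The selection metric and the
conditioning step in Lemma~\ref{lem:rate} appear in \cite{Kuchi}, which
is the closest work to our achievability argument. For one receive
antenna they go back to Sharif and Hassibi \cite{SH}. In place of the
Wishart density, we compare the smallest singular value with distances
between rows, a standard device in random matrix theory \cite{RV}. The
reduction from several beams to one is that of \cite{LCR}. Every step is
proved below.

Section II states the problem. Section III estimates the interference at
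one user and the rate after selection, and Section IV completes the
proof for single-antenna transmitters. Section V applies the argument to
two common selection rules. Section VI treats multiple transmit
antennas, and Section VII concludes.

\noindent -- \emph{Notations}

Vectors and matrices are set in bold, $\dagger$ is the conjugate
transpose, and $[\mathbf{a}]_i$ is the $i$th entry of $\mathbf{a}$.
Rates are in nats, which does not affect the DoF. All limits and $o(1)$
terms refer to $P\to\infty$. We write $N\propto f(P)$ if $N/f(P)$ stays
between two positive constants. A \emph{unit exponential} is a random
variable with tail $e^{-x}$, such as the squared modulus of a
$\mathcal{CN}(0,1)$ variable.

\section{Problem Formulation}

\subsection{System Model}

We use the model of \cite{LCR}. Each of $K$ single-antenna transmitters
sends a Gaussian signal $x_k$ of power $P$ to one of its $N$ users. A
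user has $N_r$ antennas, where $1\le N_r<K$, and we put
\begin{align*}
 m\triangleq K-N_r\ge1 .
\end{align*}
By symmetry it is enough to study the first transmitter. Its $n$th user
receives
\begin{align*}
 \mathbf{y}_n=\h{n,1}x_1+\sum_{k=2}^K\h{n,k}x_k+\mathbf{z}_n ,
\end{align*}
where all channels $\h{n,k}$ and noises $\mathbf{z}_n$ are independent
$\mathcal{CN}(0,\mathbf{I}_{N_r})$ vectors. The interfering channels
form the matrix
$\bG_n\triangleq[\h{n,2},\ldots,\h{n,K}]\in\mathbb{C}^{N_r\times(K-1)}$.

A \emph{scheme} chooses a user $n^*$ and a unit receive vector $\bv$.
Both may depend on $P$ and on all the channels, and may be randomized.
With $X\triangleq|\bv^\dagger\h{n^*,1}|^2$ and
$Y\triangleq\|\bv^\dagger\bG_{n^*}\|^2$, the average rate is
\begin{align*}
 \R\triangleq\E\ln\left(1+\frac{PX}{1+PY}\right)=\R^+-\R^- ,
\end{align*}
where
\begin{align*}
 \R^+\triangleq\E\ln\big(1+P(X+Y)\big),\qquad
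 \R^-\triangleq\E\ln(1+PY)\ge0 .
\end{align*}

\subsection{Problem Description}

Let the number of users be a function $N=N(P)$. A scheme \emph{realizes
the strategy} $(d_1,d_2)$ if
\begin{align*}
 \frac{\R^+}{\ln P}\to d_1,\qquad \frac{\R^-}{\ln P}\to d_2 .
\end{align*}
Here $d_1$ is the \emph{DoF gain term} and $d_2$ is the \emph{DoF loss
term}. The pair is a strategy for the target DoF $d$ if $d_1-d_2=d$. We
say that a strategy $(d_1^\star,d_2^\star)$ for $d$ is \emph{optimal,
with sufficient user scaling} $N^\star(P)$, if the following hold.
\begin{itemize}
\item \emph{Achievability:} some scheme realizes it with $N^\star$
users.
\item \emph{Optimality:} if any scheme with $N$ users realizes a
different strategy for $d$, then $N/N^\star\to\infty$.
\end{itemize}
The competing strategies are unrestricted. In particular, we do not
assume the reduction to $d_1\ge1$ and $d_2\le1$ made in
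\cite[Lemma 1]{LCR}.

\section{Residual Interference}

\subsection{Residual Interference at Each User}

The least interference that user $n$ can leave after combining is
\begin{align}
 \lambda_n\triangleq\min_{\|\bv\|=1}\|\bv^\dagger\bG_n\|^2 .
 \label{eq:lambda}
\end{align}
We need one estimate of it in each direction.

\begin{lemma}\label{lem:residual}
Let $c\triangleq N_r^{m+1}$. For all $s,t\ge0$,
\begin{align*}
 \E e^{-s\lambda_n}\ge(1+s)^{-m},\qquad
 \Pr[\lambda_n\le t]\le c\,t^m .
\end{align*}
\end{lemma}
\begin{proof}
Let $D_i$ be the squared distance from the $i$th row of $\bG_n$ to the
span of the other rows (the zero subspace if $N_r=1$). Then
\begin{align}
 \frac{1}{N_r}\min_i D_i\stackrel{(a)}{\le}\lambda_n
 \stackrel{(b)}{\le}D_1 . \label{eq:sandwich}
\end{align}
For $(a)$, every unit vector $\bv$ has an entry with
$|[\bv]_i|^2\ge1/N_r$, and $\|\bv^\dagger\bG_n\|^2\ge|[\bv]_i|^2D_i$.
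For $(b)$, we have $D_1=\|\bw^\dagger\bG_n\|^2$ for some $\bw$ with
$[\bw]_1=1$, and such a vector has norm at least one.

Almost surely, the other rows span a subspace of $\mathbb{C}^{K-1}$ of
codimension $(K-1)-(N_r-1)=m$. Given these rows, the $i$th row has
independent $\mathcal{CN}(0,1)$ coordinates in an orthonormal basis of
the orthogonal complement. Thus $D_i$ is a sum of $m$ independent unit
exponentials, so that
\begin{align*}
 \E e^{-sD_i}=(1+s)^{-m},\qquad
 \Pr[D_i\le x]\le(1-e^{-x})^m\le x^m .
\end{align*}
The first claim now follows from $(b)$. By $(a)$ and the union bound,
$\Pr[\lambda_n\le t]\le N_r(N_rt)^m$.
\end{proof}

\subsection{Achievable Rate via User Selection}

One scheme will serve for every target DoF. User $n$ takes a minimizer
$\bv_n$ of \eqref{eq:lambda}, chosen as a function of $\bG_n$ alone, and
feeds back the scalar
\begin{align*}
 \gamma_n\triangleq\frac{P|\bv_n^\dagger\h{n,1}|^2}{1+P\lambda_n} .
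\end{align*}
The transmitter serves the user with the largest $\gamma_n$. We call
this the \emph{reference scheme}. It needs no cooperation between
transmitters.

\begin{lemma}\label{lem:rate}
For every $s\ge0$, the reference scheme satisfies
\begin{align*}
 \R\ge\big(1-e^{-Np(s)}\big)\ln(1+s),\qquad
 p(s)\triangleq e^{-s/P}(1+s)^{-m} .
\end{align*}
\end{lemma}
\begin{proof}
Given $\bG_n$, the variable $|\bv_n^\dagger\h{n,1}|^2$ is a unit
exponential. By Lemma~\ref{lem:residual},
\begin{align*}
 \Pr[\gamma_n\ge s]=\E e^{-s/P-s\lambda_n}\ge p(s) .
\end{align*}
The users are independent, so
$\Pr[\max_n\gamma_n<s]\le(1-p(s))^N\le e^{-Np(s)}$. Outside this event
the instantaneous rate is at least $\ln(1+s)$, and it is never negative.
\end{proof}

\section{Optimal Use of Multiuser Diversity for a Target DoF}

We now bound the loss and the gain of an arbitrary scheme. Both bounds
come from the same union bound: if $\Pr[Z_n\ge x]\le e^{-x}$ for all
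$x\ge0$ and $1\le n\le N$, then
\begin{align}
 \E\max_n Z_n\le\int_0^\infty\min\{1,Ne^{-x}\}\,dx=1+\ln N .
 \label{eq:max}
\end{align}

\subsection{User Scaling Needed for a DoF Loss Term}

\begin{lemma}\label{lem:loss}
Every scheme satisfies
\begin{align*}
 \R^-\ge\ln P-\frac{1+\ln(cN)}{m} .
\end{align*}
Hence a DoF loss term $d_2$ requires $N\ge P^{(1-d_2)m-o(1)}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:residual}, the variables $Z_n=-\ln(c\lambda_n^m)$
satisfy $\Pr[Z_n\ge x]\le e^{-x}$. Since $Y\ge\min_n\lambda_n$,
\begin{align*}
 \ln(1+PY)\ge\ln P+\min_n\ln\lambda_n
 =\ln P-\frac{\ln c+\max_nZ_n}{m} .
\end{align*}
Take expectations and apply \eqref{eq:max}.
\end{proof}

\subsection{User Scaling Needed for a DoF Gain Term}

\begin{lemma}\label{lem:gain}
Every scheme satisfies
\begin{align*}
 \R^+\le\ln\big(1+KN_rP(1+\ln N)\big) .
\end{align*}
Hence a DoF gain term $d_1$ requires $1+\ln N\ge P^{d_1-1-o(1)}$.
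\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality,
\begin{align*}
 X+Y\le\sum_{k=1}^K\|\h{n^*,k}\|^2
 \le\sum_{k=1}^K\sum_{i=1}^{N_r}\max_n\big|[\h{n,k}]_i\big|^2 .
\end{align*}
Thus \eqref{eq:max} gives $\E[X+Y]\le KN_r(1+\ln N)$, and Jensen's
inequality gives the claim.
\end{proof}

\subsection{The Optimal Strategy}

The next theorem contains \cite[Theorems 3 and 4]{LCR}.

\begin{theorem}\label{thm:simo}
For a target DoF $d\ge0$, let $(d_1^\star,d_2^\star)$ and the positive
integers $N^\star(P)$ satisfy
\begin{align}
 (d_1^\star,d_2^\star)&=(1,1-d), & N^\star&=P^{dm+o(1)}
   &&\text{if } d\le1, \label{eq:low}\\
 (d_1^\star,d_2^\star)&=(d,0), & \ln N^\star&=P^{d-1+o(1)}
   &&\text{if } d>1. \label{eq:high}
\end{align}
Then $(d_1^\star,d_2^\star)$ is optimal with sufficient user scaling
$N^\star$, and the reference scheme realizes it. In particular, one may
take $N^\star\propto P^{d(K-N_r)}$ for $d\le1$ and
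$N^\star\propto e^{P^{d-1}}P^{K-N_r}$ for $d>1$.
\end{theorem}
\begin{proof}
In both cases,
\begin{align}
 1+\ln N^\star=P^{d_1^\star-1+o(1)} . \label{eq:logN}
\end{align}

\emph{Achievability.} Fix $0<\delta<d$ and put $s=P^\delta$. Then
\begin{align*}
 \ln\big(N^\star p(s)\big)
 =\ln N^\star-P^{\delta-1}-m\ln(1+P^\delta)\to\infty .
\end{align*}
Indeed, this quantity is $((d-\delta)m+o(1))\ln P$ under \eqref{eq:low},
and its first term dominates the other two under \eqref{eq:high}. Apply
Lemma~\ref{lem:rate} and let $\delta\uparrow d$. The reference scheme
with $N^\star$ users then satisfies
\begin{align}
 \R^+-\R^-=\R\ge(d-o(1))\ln P , \label{eq:total}
\end{align}
which is trivially true for $d=0$ as well. On the other hand,
\begin{align}
 \R^+\stackrel{(a)}{\le}(d_1^\star+o(1))\ln P,\qquad
 \R^-\stackrel{(b)}{\ge}(d_2^\star-o(1))\ln P . \label{eq:squeeze}
\end{align}
Here $(a)$ follows from Lemma~\ref{lem:gain} and \eqref{eq:logN}, while
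$(b)$ follows from Lemma~\ref{lem:loss} if $d\le1$ and from $\R^-\ge0$
if $d>1$. Since $d_1^\star-d_2^\star=d$, inequality \eqref{eq:total}
forces both bounds in \eqref{eq:squeeze} to be tight. The scheme
therefore realizes $(d_1^\star,d_2^\star)$.

\emph{Optimality.} Any other strategy for $d$ has the form
$(d_1^\star+\Delta,d_2^\star+\Delta)$ with $\Delta\ne0$. Suppose that
some scheme realizes it with $N$ users.

If $\Delta>0$, Lemma~\ref{lem:gain} and \eqref{eq:logN} give
$1+\ln N\ge P^{\Delta-o(1)}(1+\ln N^\star)$. Hence
$\ln N-\ln N^\star\to\infty$.

If $\Delta<0$, then $d_2^\star>0$ because a loss term is nonnegative, so
we are in case \eqref{eq:low}. Lemma~\ref{lem:loss} gives
$N\ge P^{(d+|\Delta|)m-o(1)}$. Hence
$N/N^\star\ge P^{|\Delta|m-o(1)}\to\infty$.
\end{proof}

\begin{remark}
Applied to $(d_1^\star,d_2^\star)$ itself, Lemmas~\ref{lem:loss} and
\ref{lem:gain} show that the exponents $dm$ and $d-1$ cannot be lowered.
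For $d\le1$ this agrees with the DoF found in \cite{NZH}. For $d>1$,
condition \eqref{eq:high} shows that the factor $P^{K-N_r}$ may be
dropped. The separate scalings for the loss and the gain in
\cite[Theorems 1 and 2]{LCR} are therefore also special cases. Take
$d=1-d_2$ for the first, and $d=d_1$ for the second (or $d=0$ if
$d_1=1$).
\end{remark}

\section{Consequences for Practical Selection Schemes}

The bounds \eqref{eq:squeeze} hold for every scheme with $N^\star$
users. Any such scheme that satisfies \eqref{eq:total} thus realizes the
optimal strategy. We check this for two rules considered in \cite{LCR}.
Neither is needed for the theorems.

\subsection{Maximum SINR Selection (MAX-SINR)}

This rule maximizes the SINR over all users and receive vectors. Its
rate is at least that of the reference scheme, so it realizes the
optimal strategy for every $d\ge0$.

\subsection{Minimum Interference Selection (MIN-INR)}

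This rule uses the vectors $\bv_n$ and selects the smallest $\lambda_n$.
Let $0<\delta<d\le1$ and $t=P^{-\delta}$. By \eqref{eq:sandwich},
\begin{align*}
 N^\star\Pr[\lambda_n\le t]\ge N^\star\Pr[D_1\le t]
 \ge N^\star(1-e^{-t/m})^m\to\infty .
\end{align*}
Hence $Y\le P^{-\delta}$ with probability tending to one. The rule
ignores the direct channels, so $X$ is a unit exponential, and
$X\ge1/\ln P$ with probability tending to one. On these two events the
SINR is at least $P^\delta/(2\ln P)$. Letting $\delta\uparrow d$ gives
\eqref{eq:total}, so the rule realizes the optimal strategy for $d\le1$.

\section{Extension to Multiple Transmit Antennas}

Now let transmitter $k$ have $N_t^{(k)}$ antennas. As in \cite{LCR}, it
sends $N_t^{(k)}$ streams of power $P/N_t^{(k)}$ on orthonormal random
beams drawn independently of the channels. The channel matrices are
independent, with independent $\mathcal{CN}(0,1)$ entries. The total
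number of streams is $T\triangleq\sum_{k=1}^KN_t^{(k)}$.

Fix one transmitter. Write $N_t$ for its number of antennas, $N$ for its
number of users, and $N_r<T$ for the number of antennas at each of them.
All three may differ between transmitters. A scheme assigns a user and a
unit receive vector to each beam, and the other $T-1$ streams are
treated as noise. One user may receive several beams. The quantities
$\R^+$ and $\R^-$ are summed over the $N_t$ beams.

The next theorem is \cite[Theorem 6]{LCR}, and its case $K=1$ is
\cite[Theorem 5]{LCR}.

\begin{theorem}[Interfering MIMO broadcast channel]\label{thm:mimo}
For $0\le d\le N_t$, the strategy $(N_t,N_t-d)$ is optimal with
sufficient user scaling $N^\star\propto P^{(d/N_t)(T-N_r)}$. For
$d>N_t$, the strategy $(d,0)$ is optimal with sufficient user scaling
$N^\star\propto e^{P^{d/N_t-1}}P^{T-N_r}$.
\end{theorem}
\begin{proof}
Keep the selected users and receive vectors fixed, and raise the power
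of every stream to $P$. Each power grows by a factor in $[1,T]$, so
$\R^+$ and $\R^-$ each change by at most $N_t\ln T$. The realized
strategy is unchanged, and we may assume that all powers equal $P$.

The beams of each transmitter form a unitary matrix. Given the beams,
the $T$ effective channels of a user are therefore independent
$\mathcal{CN}(0,\mathbf{I}_{N_r})$ vectors, and they are independent
across users. Each beam is thus an instance of Section II with $K$
replaced by $T$.

Achievability follows by running the reference scheme on each beam and
applying Theorem~\ref{thm:simo} with target $d/N_t$. For optimality,
Lemmas~\ref{lem:loss} and \ref{lem:gain} hold on each beam, however the
selections are coupled. They consequently hold for the averages
$\R^+/N_t$ and $\R^-/N_t$. The optimality argument in
Theorem~\ref{thm:simo} uses nothing about the scheme except these two
bounds and $\R^-\ge0$. It applies to the averages with target $d/N_t$,
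even if the competing scheme divides its DoF unequally among the beams.
\end{proof}

\begin{remark}
If the $N_t$ served users must be distinct (so that $N^\star\ge N_t$),
give each beam its own set of $\lfloor N^\star/N_t\rfloor$ users. A
constant factor does not affect \eqref{eq:low} or \eqref{eq:high}, so
Theorem~\ref{thm:mimo} still holds.
\end{remark}

\section{Conclusions}

We derived the optimal strategies and user scaling laws of \cite{LCR}
from one comparison of row distances, one threshold estimate, and one
bound on an expected maximum. A user reaches SINR $s$ with probability
at least $e^{-s/P}(1+s)^{-(K-N_r)}$. The polynomial factor sets the
number of users when $s$ is below $P$, and the exponential factor sets
it when $s$ is a higher power of $P$. The bounds on the gain and the
loss then leave only one possible strategy. As in \cite{LCR}, optimality
refers to user selection with linear receivers, fixed powers, and random
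beams, and not to the capacity of the IBC.

\end{document}
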